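# Approach to KMS Equilibrium under Generic Bounded Perturbations

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\alpha$ be a flow on a separable, unital, simple, exact $C^*$-algebra having at least one KMS state, and adjoin to it countably many non-interacting spins. We prove that, after a generic bounded perturbation, every initial state spends asymptotically all of its time near the mixtures of KMS states. In particular there are no other stationary states. The theorem covers all quantum spin systems and, in a version allowing ideals, the Toeplitz and Cuntz–Krieger algebras of infinite irreducible matrices. For a finite irreducible matrix $A$, other than a permutation, we settle the question without adjoining spins. A generic perturbation of the dynamics $\sigma_t(s_x)=N(x)^{it}s_x$ on $\mathcal O_A$ drives every state to its unique KMS state, in the same sense, if and only if the energies of the cycles of $A$ generate a dense subgroup of $\mathbb R$.

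&nbsp;

The KMS states of the dynamics $\sigma_t(s_x)=N(x)^{it}s_x$ on Cuntz–Krieger algebras were studied by Olesen and Pedersen [**OP**], by Enomoto, Fujii and Watatani [**EFW**], and, for infinite matrices and nonperiodic dynamics, by Exel and Laca [**EL**]. These are called equilibrium states, but the systems in question never approach them. Their dynamics fix a large commutative subalgebra and so have a wealth of other stationary states. We shall see that this behavior is unstable.

Whether a closed infinite quantum system approaches equilibrium is a basic question of the theory of KMS states, and little is known about it; see [**JPT**: 2.4]. The earlier work closest to ours is of three kinds.

- Theorems on return to equilibrium [**R**], [**BFS**] concern initial states that are normal with respect to a given KMS state. The theorem of Marrakchi and Vaes [**MV**], that a generic state on a type III$_1$ factor has an ergodic modular flow, likewise concerns normal states.
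- Following von Neumann [**vN**], random changes of eigenbasis have been used to make Hamiltonians with discrete spectrum thermalize or equidistribute [**Z**], [**CG**], [**RSTTV**].
- Free shifts attract all states in the time average [**AD**], [**FM**], but they are special automorphisms and no temperature is involved.

Here the unperturbed flow is arbitrary, all initial states are allowed, and the temperature is not given in advance. We call a flow *thermalizing* if every trajectory in its state space spends asymptotically all of its time near the mixtures of KMS states (Definition 1.2).

Our main result (Theorem 7.1) says that a generic bounded perturbation is thermalizing once free spins are adjoined. For a simple exact algebra the only hypothesis is that some KMS state exists, which is clearly necessary. The spins are part of the closed system and may start in any state. Some disordered Heisenberg models already contain them (Corollary 7.3).

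Our second result (Theorem 9.2) treats $\mathcal O_A$ itself, for a finite matrix. There the nonperiodicity considered in [**EL**], measured on cycles, is exactly what decides the matter. This also shows that the spins cannot be omitted from Theorem 7.1.

Genericity is meant in the sense of Baire. Our perturbations may be arbitrarily small, but we do not claim that they have finite range, and we obtain no rate of convergence. The problem for a prescribed translation invariant interaction is not addressed.

The proof of Theorem 7.1 has two parts. First, any average over almost invariant unitaries can be carried out by a small perturbation of the Hamiltonian; here we borrow the free group estimate behind [**AD**]. Second, we study the states on which such averages are least effective, and find among them one in which the spins are independent. If the spins are out of equilibrium they can power any operation we need. If they are in equilibrium, then either so is the rest of the system, or it can be used to disturb them. This last alternative is inspired by complete passivity [**PW**]. The equilibrium case is settled by the bicentralizer theorem.

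## 1. Thermalizing flows.

A *flow* is a strongly continuous one-parameter automorphism group $\sigma$ of a separable unital $C^*$-algebra. We write $\delta$ for its generator and, for self-adjoint $P$, we write $\sigma^P$ for the flow generated by $\delta+i[P,\cdot\,]$. A property holds for *generic* $P$ if it holds on a comeager set of self-adjoint elements, for the norm topology.

A *KMS state* is a KMS$_\beta$ state for some $\beta\in[-\infty,\infty]$. The values $\infty$, $-\infty$ and $0$ correspond to ground states, ceiling states and tracial states. We use the following standard facts [**BR**: 5.3.14, 5.3.19, 5.3.25, 5.4.4].

**1.1. Facts.**

(i) If $P_j\to P$, then weak* limits of KMS states for the $\sigma^{P_j}$ are KMS states for $\sigma^P$.

(ii) If $\sigma$ has a KMS$_\beta$ state vanishing on a given ideal, so does $\sigma^P$. (For $\beta=\pm\infty$, take a limit of vector states at the edge of the spectrum of the perturbed GNS Hamiltonian.)

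(iii) For an invariant state $\phi$ define measures $\mu_x,\nu_x$ by
$$\phi(x^*\sigma_t(x))=\int e^{i\lambda t}d\mu_x(\lambda),\qquad \phi(\sigma_t(x)x^*)=\int e^{i\lambda t}d\nu_x(\lambda).$$
For real $\beta$, the state $\phi$ is KMS$_\beta$ if and only if $d\mu_x=e^{\beta\lambda}d\nu_x$ for all $x$. An arbitrary state is a ground state if and only if it vanishes on $x^*x$ whenever the Arveson spectrum of $x$ is a compact subset of $(-\infty,0)$.

**1.2. Definition.** Let $\mathcal E(\sigma)$ be the weak* closed convex hull of the KMS states. The flow $\sigma$ is *thermalizing* if, for every weak* open $U\supseteq\mathcal E(\sigma)$,
$$\lim_{T\to\infty}\ \sup_\psi\ \frac1T\,\big|\{t\in[0,T]:\psi\circ\sigma_t\notin U\}\big|=0,$$
the supremum being over all states.

Every invariant state of a thermalizing flow clearly lies in $\mathcal E(\sigma)$. For self-adjoint $b$ put
$$m(\sigma,b)=\inf_{T>0}\ \sup_\psi\ \frac1T\int_0^T\psi(\sigma_t(b))_+\,dt .$$
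By subadditivity the infimum is also the limit as $T\to\infty$. Hence $m(\sigma^P,b)$ is monotone and subadditive in $b$, and upper semicontinuous in $P$.

**1.3. Lemma.** *Suppose there is a dense set of self-adjoint elements with the following property. Whenever $P$ and $b$ belong to it, $b$ is strictly negative on $\mathcal E(\sigma^P)$, and $\varepsilon>0$, there is a self-adjoint $Q$ with $\|Q\|<\varepsilon$ and $m(\sigma^{P+Q},b)<\varepsilon$. Then $\sigma^P$ is thermalizing for generic $P$.*

*Proof.* Choose a dense sequence $(b_i)$ in the given set. By 1.1.i, the set $O_i$ of all $P$ such that $b_i<0$ on $\mathcal E(\sigma^P)$ is open. By hypothesis and semicontinuity, each set $\{P\in O_i:m(\sigma^P,b_i)\ge1/k\}$ is nowhere dense.

Let $P$ lie in none of these sets and let $U\supseteq\mathcal E(\sigma^P)$ be open. By Hahn–Banach and compactness there are finitely many $i$, with $P\in O_i$, such that $\sum_i\psi(b_i)_+$ is bounded away from zero for $\psi\notin U$. For these $i$ we have $m(\sigma^P,b_i)=0$, and the conclusion follows. □

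## 2. Free spins and free unitaries.

A *spin of gap* $\lambda\ge0$ is a copy of $M_2$ with the flow $\operatorname{Ad}e^{it\lambda q}$, where $q=\operatorname{diag}(0,1)$. Its *occupation* in a state is the value of that state on $q$. Let $(\mathcal D,\gamma)$ be the tensor product of countably infinitely many spins of each rational gap $\lambda\geq0$.

**2.1. Standing Hypothesis.** Through Theorem 7.1 we assume that

(i) $\alpha$ is a flow on a separable unital exact $C^*$-algebra $B$,

(ii) every maximal ideal of $B$ is annihilated by some KMS state of $\alpha$, and

(iii) $\sigma=\alpha\otimes\gamma$ acts on $\mathcal B=B\otimes\mathcal D$.

An element of $\mathcal B$ is *local* if it involves only $B$ and finitely many spins. Let $\mathcal U_\varepsilon$ be the set of local unitaries $u$ in the domain of $\delta$ with $\|\delta(u)\|<\varepsilon$.

**2.2. Lemma.** *There are unitaries $v_N,w_N\in M_{2^N}$ such that, for all $l\neq0$ and all $y_1,\dots,y_r$ in an exact $C^*$-algebra,*
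$$\limsup_N\Big\|\sum_iy_i\otimes w_N^iv_N^lw_N^{-i}\Big\|\le2\max\Big\{\Big\|\sum_i y_i^*y_i\Big\|,\Big\|\sum_i y_iy_i^*\Big\|\Big\}^{1/2}.$$

*Proof.* Two independent Haar unitaries almost surely define an embedding of $C_r^*(\mathbb F_2)$ into $\prod M_{2^N}/\bigoplus M_{2^N}$ ([**HT**], [**CM**: 1.5]). By exactness, the left hand side is then the norm of the corresponding sum over $C^*_r(\mathbb F_2)$. The elements $w^iv^lw^{-i}$ freely generate a free group, so the inequality is that of [**HP**: 1.1]. □

Let $\mathcal P$ be the compact convex set of positive functionals on $\mathcal B$ which are dominated by an invariant state.

**2.3. Proposition.** *Let $b\in B$ be self-adjoint and suppose that $\inf_{u\in\mathcal U_\varepsilon}\omega(u^*bu)\le0$ for every $\omega\in\mathcal P$. Then for every $\kappa>0$ there is a self-adjoint $Q$ with $\|Q\|\le2\varepsilon$ and $m(\sigma^Q,b)\le3\kappa$.*

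*Proof.* By the minimax theorem there are $u_1,\dots,u_r\in\mathcal U_\varepsilon$ such that $\bar b=\frac1r\sum u_j^*bu_j$ is at most $\kappa$ on $\mathcal P$. For states $\psi_T$ and measurable sets $E_T\subseteq[0,T]$, all cluster points of $\frac1T\int_{E_T}\psi_T\circ\sigma_t\,dt$ as $T\to\infty$ lie in $\mathcal P$. Hence $m(\sigma,\bar b)\le\kappa$.

Realize $v=v_N$ and $w=w_N$ on $N$ spins of gap zero not involved in the $u_j$. Put $\tau=\pi/\varepsilon$ and write $w=e^{i\tau h}$, with $h$ self-adjoint and $\|h\|\le\varepsilon$. Divide the circle into $r$ equal arcs $I_j$ and set
$$U=\sum_ju_j\otimes1_{I_j}(v),\qquad Q=UhU^*+i\delta(U)U^*.$$
Then $\|Q\|\le2\varepsilon$ and $\sigma^Q_t=\operatorname{Ad}U\circ\sigma^h_t\circ\operatorname{Ad}U^*$. Thus $m(\sigma^Q,b)=m(\sigma^h,U^*bU)$.

Majorize each $1_{I_j}$ by a real trigonometric polynomial with mean close to $1/r$. Since $b+\|b\|\ge0$, this gives
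$$U^*bU\le\bar b+\kappa+z,\qquad z=\sum_{0<|l|\le L}y_l\otimes v^l,$$
with $L$ and the $y_l$ independent of $N$. For every state $\psi$,
$$\frac1R\sum_{i=1}^{R}\big|\psi(\sigma^h_{i\tau}(y_l\otimes v^l))\big|\le\max_{|c_i|=1}\frac1R\Big\|\sum_{i=1}^{R}c_i\,\sigma_{i\tau}(y_l)\otimes w^iv^lw^{-i}\Big\|.$$
For fixed $R$ and large $N$ this is at most $3\|y_l\|/\sqrt R$, by 2.2 and compactness of the torus. Apply this to $\psi\circ\sigma_s^h$ and integrate over $s\in[-\tau,0]$. Choosing first $R$ and then $N$ large, we get $m(\sigma^h,z)\le\kappa$. As $\sigma_t^h(\bar b)=\sigma_t(\bar b)$, the result follows. □

## 3. Narrow energy bands.

We next construct almost invariant elements. Let $g(s)=\sqrt2\cos(s/2)$ and let $\rho$ be the probability measure $g(s)^2ds/2\pi$ on $[-\pi,\pi]$. Given a rational $\eta>0$ and $x\in B$, put
$$x_k=\frac1{2\pi}\int_{-\pi}^{\pi}g(s)e^{-iks}\alpha_{s/\eta}(x)\,ds,\qquad k\in\mathbb Z.$$

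**3.1. Lemma.**

(i) *For $y\in B$ one has $\sum_kx_k^*yx_k=\int\alpha_{s/\eta}(x)^*y\,\alpha_{s/\eta}(x)\,d\rho(s)$, with convergence in norm, and similarly for $\sum_k x_kyx_k^*$.*

(ii) *One has $\delta(x_k)=ik\eta x_k-\eta x_k'$, where $x_k'$ is defined with $g'$ in place of $g$. The $x'_k$ satisfy (i) with $\rho$ replaced by a positive measure of mass $1/4$.*

(iii) *If $f$ is bounded and uniformly continuous then, as $\eta\to0$ and uniformly in the invariant state $\phi$,*
$$\sum_kf(k\eta)\phi(x_k^*x_k)\to\int f\,d\mu_x,\qquad\sum_kf(k\eta)\phi(x_kx_k^*)\to\int f\,d\nu_x.$$

*Proof.* Part (i) is Parseval's identity, obtained by approximating $g(s)\alpha_{s/\eta}(x)$ by $B$-valued trigonometric polynomials. Part (ii) is integration by parts. For (iii), note that $\phi(x_k^*x_k)=\int|\hat g(k-\lambda/\eta)|^2d\mu_x(\lambda)$, and similarly for $\nu_x$. For each real $\xi$, the weights $|\hat g(k-\xi)|^2$ have sum $1$ and second moment $1/4$ about $\xi$, by Parseval's identity for $g$ and $g'$. □

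A *compensator* for $\lambda\in\mathbb Q$ is an off-diagonal matrix unit $a$ in a spin of gap $|\lambda|$, chosen so that $\delta(a)=-i\lambda a$.

**3.2. Lemma.** *Let $x^1,\dots,x^r\in B$, let $\lambda_0\in\mathbb Q$, and let $\Lambda\subseteq\mathbb Z$ be finite. Let $a_{ik}$ be compensators for $k\eta+\lambda_0$ on distinct spins. There are unitaries $g_{ik}$, on further spins of gap zero, such that*
$$Y=\sum_{i=1}^r\sum_{k\in\Lambda}x^i_k\otimes a_{ik}\otimes g_{ik}$$
*satisfies $\|Y\|\le C$ and $\|\delta(Y)+i\lambda_0Y\|\le C\eta$, where $C=3(\sum_i\|x^i\|^2)^{1/2}$.*

*Proof.* Apply 2.2 to the families $x^i_k\otimes a_{ik}$ and $(x^i_k)'\otimes a_{ik}$, and use 3.1.i–ii. □

## 4. An extremal problem.

In Sections 4–6 we fix $\varepsilon>0$ and a self-adjoint $b\in B$ such that $\phi(b)\le0$ for every KMS state $\phi$ of $\alpha$. Our goal is to verify the hypothesis of 2.3.

Let $X$ be the set of states on $\mathbb C^2\otimes\mathcal B$ whose restriction to $\mathcal B$ is invariant, and let $e=(1,0)\in\mathbb C^2$. Then $\mathcal P=\{\omega(e\,\cdot\,):\omega\in X\}$. The function
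$$\Phi(\omega)=\inf_{u\in\mathcal U_\varepsilon}\omega(e\,u^*bu)$$
is concave and upper semicontinuous on $X$. Its maximizers therefore form a nonempty compact convex set $\mathcal K$. We must show that $\max\Phi\le0$.

A *relabeling* is an endomorphism $\theta$ induced by a gap-preserving injection of the set of spins into itself.

**4.1. Lemma.** *Let $\omega\in\mathcal K$.*

(i) *If $u_j$ are local unitaries with $\|\delta(u_j)\|\to0$, then all cluster points of $\omega(u_j^*\cdot u_j)$ lie in $\mathcal K$.*

(ii) *Let $\theta$ be a relabeling and let $q$ be a diagonal projection, possibly $1$, on finitely many spins outside its range. If $\omega(q)>0$, then $\omega_q=\omega(q\,\theta(\cdot))/\omega(q)$ lies in $\mathcal K$.*

*Proof.* The cluster points in (i) lie in $X$. If $u\in\mathcal U_\varepsilon$, then $uu_j\in\mathcal U_\varepsilon$ for large $j$, so $\Phi$ is at least $\Phi(\omega)$ at each of them.

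In (ii) we have $\omega_q\in X$. For $u,u'\in\mathcal U_\varepsilon$, the unitary $\theta(u)q+\theta(u')(1-q)$ is in $\mathcal U_\varepsilon$. Therefore
$$\Phi(\omega)\le\omega(q)\Phi(\omega_q)+\omega(1-q)\Phi(\omega_{1-q}),$$
and maximality forces $\Phi(\omega_q)=\Phi(\omega)$. □

For $n:\mathbb Q_{\ge0}\to[0,1]$, let $\chi_n$ be the diagonal product state of $\mathcal D$ in which each spin of gap $\lambda$ has occupation $n(\lambda)$. The function $n_\beta(\lambda)=(1+e^{\beta\lambda})^{-1}$, with $n_{\pm\infty}(0)=1/2$, gives a KMS$_\beta$ state which we denote by $\chi_\beta$. The next proof follows the usual proof of de Finetti's theorem (*cf.* [**St**]).

**4.2. Lemma.** *The set $\mathcal K$ contains a state of the form $\omega\otimes\chi_n$, with $\omega$ a state on $\mathbb C^2\otimes B$. Suppose moreover that some state in $\mathcal K$ restricts to $\chi_\beta$ on the spins of gap other than $\lambda_0$, and gives each spin of gap $\lambda_0$ occupation at least $c$. Then we may take $n=n_\beta$ away from $\lambda_0$, and $n(\lambda_0)\ge c$.*

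*Proof.* Let $G$ be the group generated by the diagonal unitaries and the gap-preserving permutations of finitely many spins. It is an increasing union of compact groups of invariant unitaries. Averaging and using 4.1.i, we see that the set $\mathcal K^G$ of $G$-invariant states in $\mathcal K$ is nonempty.

Let $\omega$ be an extreme point of $\mathcal K^G$, let $q$ be a minimal diagonal projection of one spin, and let $\theta$ miss exactly that spin. Then
$$\omega=\omega\circ\theta=\omega(q)\omega_q+\omega(1-q)\omega_{1-q}.$$
By 4.1.ii and extremality, $\omega(q\,\theta(y))=\omega(q)\omega(\theta(y))$ for all $y$. Since $\omega$ vanishes on terms which are off-diagonal in this spin, the spin splits off as a tensor factor. Thus all extreme points have the stated form.

The additional properties survive averaging over $G$. Represent the averaged state by a measure on the extreme points. For $\lambda\ne\lambda_0$, the function $n(\lambda)$ has mean $n_\beta(\lambda)$ and second moment $n_\beta(\lambda)^2$, so it is almost surely constant. The mean of $n(\lambda_0)$ is at least $c$. □

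**4.3. Definition.** We call $n$ *active* if it differs from $n_\beta$ for every real $\beta$, and is neither identically $0$ nor identically $1$ on the positive gaps.

## 5. Spins out of equilibrium.

A *configuration* on a finite set of spins is a minimal diagonal projection. Its *energy* is the sum of the gaps of its occupied spins.

**5.1. Lemma.** *If $\omega\otimes\chi_n\in\mathcal K$ with $n$ active, then for every configuration $p$ some state in $\mathcal K$ takes the value $1$ at $p$.*

*Proof.* There are configurations $r,r'$ on the same spins, of equal energy, with $\chi_n(r)>\chi_n(r')$. Otherwise we would have $n(0)=1/2$ and
$$n(\lambda)^k(1-n(\lambda'))^l=(1-n(\lambda))^kn(\lambda')^l\qquad\text{whenever }k\lambda=l\lambda'>0,$$
which is impossible for active $n$.

Consider the energy changes in passing from a configuration of positive probability to any configuration on the same spins. They form a subsemigroup of $\mathbb Q$ with elements of both signs, hence a group. This group contains $\lambda$ or $-\lambda$ for every gap $\lambda$, so it is $\mathbb Q$. After adjoining spins, we may therefore find configurations $p_1$ and $p_2\le p$, on the same spins and of equal energy, with $\chi_n(p_1)>0$.

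On further spins take $k$ copies of $r$ and $r'$. The unitary which interchanges $p_1\otimes r^{\otimes k}$ with $p_2\otimes r'^{\otimes k}$, and fixes the other configurations, is invariant. Apply it, and then use 4.1.ii with $q=r'^{\otimes k}$ and a relabeling fixing the spins of $p_2$. Before normalization, $p_2$ has weight $\chi_n(p_1)\chi_n(r)^k$, while $1-p_2$ has weight at most $\chi_n(r')^k$. Now let $k\to\infty$. □

The next lemma is where 2.1.ii is used.

**5.2. Lemma.** *For all $R,\kappa>0$ there are $x^1,\dots,x^r\in B$ with $\sum_i x^{i*}x^i=1$ and $\sum_i x^{i*}\alpha_t(b)x^i\le\kappa$ for $|t|\le R$.*

*Proof.* By continuity it suffices to treat finitely many elements $b_l=\alpha_{t_l}(b)$. Consider the maps $\Psi(y)=\sum x^{i*}yx^i$, not necessarily unital, such that $\Psi(b_l-\kappa)\le0$ for all $l$. They are closed under sums and under $\Psi\mapsto z^*\Psi(\cdot)z$. If no maximal ideal contains all the $\Psi(1)$, then some $\Psi(1)$ is invertible, and normalizing finishes the proof.

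So let $J$ be a maximal ideal and let $\psi$ be a pure state of $B/J$. By excision [**AAP**] there are nonzero positive contractions $f,f'\in B/J$ with $ff'=f'$ and $\|f(b_l-\psi(b_l))f\|<\kappa/4$. By simplicity we can write $\sum z_j^*f'^2z_j=1$. The unital map $y\mapsto\sum z_j^*f'yf'z_j$ sends each $b_l$ below $\psi(b_l)+\kappa/4$.

A KMS state vanishing on $J$ is nonpositive on the $b_l$. Approximate it by a convex combination of pure states, combine the corresponding maps, and lift to $B$. We obtain $\Psi$ with $\Psi(1)-1\in J$ and $\Psi(b_l-\kappa)\le h-\kappa/2$ for all $l$, for some positive $h\in J$. With $z=(\kappa/2-h)_+$, the map $z\Psi(\cdot)z$ is of the kind considered above, and $z\Psi(1)z\notin J$. □

**5.3. Proposition.** *If $\mathcal K$ contains $\omega\otimes\chi_n$ with $n$ active, then $\max\Phi\le0$.*

*Proof.* Fix a rational $0<\eta<\varepsilon/2$ and apply 5.2 with $R=\pi/\eta$. For $k$ in a finite set $\Lambda$, let $a_{ik}$ be compensators for $k\eta$ on distinct spins. Put
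$$p=\prod_{i,k}a_{ik}^*a_{ik},\qquad V=\sum_{i,k}x^i_k\otimes a_{ik}p,\qquad u=\exp\tfrac\pi2(V-V^*).$$
We have $pV=0$ and $V^*yV=\sum x_k^{i*}yx^i_k\otimes p$ for $y\in B$. By 3.1.ii, $\|\delta(V)\|\le\eta/2$, so $u\in\mathcal U_\varepsilon$.

As $\Lambda$ increases to $\mathbb Z$, 3.1.i gives $\|V^*V-p\|\to0$, hence $\|up-V\|\to0$. It also gives $V^*bV\le\kappa+o(1)$. Thus $pu^*bup\le2\kappa$ for large $\Lambda$. Evaluating in the state provided by 5.1, we get $\max\Phi\le2\kappa$. □

## 6. Spins in equilibrium.

Let $\mathcal K_\beta$ be the compact convex set of states $\omega$ on $\mathbb C^2\otimes B$ such that $\omega\otimes\chi_\beta\in\mathcal K$.

**6.1. Proposition.** *If $\mathcal K_\beta$ is nonempty and none of its elements restricts to a KMS$_\beta$ state on $B$, then $\mathcal K$ contains a state $\omega\otimes\chi_n$ with $n$ active.*

*Proof.* Suppose first that $\beta$ is real. Put $\lambda_0=0$ and, using the measures associated with $\omega|_B$, define
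$$j_\omega(x)=\int n_\beta\,d\mu_x-\int(1-n_\beta)\,d\nu_x.$$
By 3.1.iii this is continuous and affine in $\omega$, and $j_\omega(x^*)=-j_\omega(x)$. If $j_\omega$ vanished identically, then replacing $x$ by $\int f(t)\alpha_t(x)dt$ would give $n_\beta\,d\mu_x=(1-n_\beta)d\nu_x$, which is the KMS condition. By the minimax theorem there are therefore $x^1,\dots,x^r$ with $\sum_i j_\omega(x^i)>0$ throughout $\mathcal K_\beta$.

If $\beta=\infty$, then 1.1.iii and compactness give a rational $\lambda_0>0$ and elements $x^i$, with spectrum in $(-\infty,-2\lambda_0]$, such that $\sum_i\omega(x^{i*}x^i)>0$ throughout $\mathcal K_\infty$. The case $\beta=-\infty$ reduces to this one by reversing time and exchanging the two levels of each spin.

In either case take $Y$ from 3.2, with $\Lambda$ so large that the omitted tails of $\sum x_k^{i*}x^i_k$ and $\sum x^i_kx_k^{i*}$ have norm less than $\eta$. Write $\langle\cdot\rangle$ for $\omega\otimes\chi_\beta$. Since the compensators sit on distinct spins,
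$$\langle Y^*Y\rangle=\sum_{i,k}n_\beta(k\eta+\lambda_0)\,\omega(x_k^{i*}x^i_k),\qquad\langle YY^*\rangle=\sum_{i,k}\big(1-n_\beta(k\eta+\lambda_0)\big)\omega(x^i_kx_k^{i*}).$$
Put $n_0=n_\beta(\lambda_0)$. By 3.1.iii, applied to a continuous minorant when $\beta=\infty$, there is $c>0$ such that
$$(1-n_0)\langle Y^*Y\rangle-n_0\langle YY^*\rangle\ge c$$
for all $\omega\in\mathcal K_\beta$ and all small $\eta$.

Let $a$ be the lowering operator of another spin of gap $\lambda_0$, which we call the probe, and let $u=\exp s(Ya^*-Y^*a)$ with $s>0$. Then $\|\delta(u)\|\le2sC\eta$. In the state $\langle u^*\cdot u\rangle$ the probe has occupation
$$(1-n_0)\big\langle\sin^2(s|Y|)\big\rangle+n_0\big\langle\cos^2(s|Y^*|)\big\rangle\ \ge\ n_0+s^2c-s^4C^4.$$
Fix $s$ so that the right hand side, say $c'$, exceeds $n_0$.

We claim that for every $l$ the set $\mathcal K$ contains a state $\omega_l\otimes\chi_\beta$, where $\omega_l$ lives on $\mathbb C^2\otimes B$ and the first $l$ spins of gap $\lambda_0$, and gives each of these occupation at least $c'$. Given $\omega_l$, its restriction to $\mathbb C^2\otimes B$ is in $\mathcal K_\beta$, by 4.1.ii with $q=1$. Use the next spin as the probe, and let $\eta\to0$ while the spins of $Y$ leave every finite set. By 4.1.i a cluster point provides $\omega_{l+1}$.

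Now let $l\to\infty$ and apply 4.2. The resulting $n$ differs from $n_\beta$ exactly at $\lambda_0$, and so is active. □

Let $\phi$ be a faithful normal state on a von Neumann algebra $M$, and write $\|y\|_\phi=\phi(y^*y)^{1/2}$. A bounded sequence $(x_j)$ is *centralizing* if $\|x_j\phi-\phi x_j\|\to0$. The *bicentralizer* consists of all $y$ such that $\|[y,x_j]\|_\phi\to0$ for every centralizing sequence. We need the theorem that *the bicentralizer of a type III$_1$ factor consists of the scalars*. It is due to Haagerup [**H**] for injective factors, which suffices when $B$ is nuclear, and to Houdayer and Marrakchi [**HM**: Theorem C] in general.

**6.2. Proposition.** *If $\omega\otimes\chi_\beta\in X$ and $\omega|_B$ is a KMS$_\beta$ state, then $\Phi(\omega\otimes\chi_\beta)\le0$.*

*Proof.* The functional $\omega_e=(\omega\otimes\chi_\beta)(e\,\cdot\,)$ is dominated by the invariant KMS$_\beta$ state $\phi=\omega|_B\otimes\chi_\beta$. If $\beta=\pm\infty$, it is therefore a multiple of a ground or ceiling state, and $\omega_e(b)\le0$.

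Let $\beta$ be real and let $M=\pi_\phi(\mathcal B)''$, on which $\phi$ is faithful. Let $C_\zeta$ be the $\sigma$-weakly closed convex hull of $\{u^*bu:u\in\mathcal U_\zeta\}$, and let $y$ be the unique element of $C=\bigcap_{\zeta>0}C_\zeta$ of least $\|\cdot\|_\phi$. Since $\omega_e$ is normal, it suffices to prove that $y\le0$.

Local unitaries $u_j$ with $\|\delta(u_j)\|\to0$ form a centralizing sequence, because $\phi$ is a trace or $\sigma$ is a rescaling of its modular group. Hence $\|u_j^*yu_j\|_\phi\to\|y\|_\phi$. All weak cluster points of $u_j^*yu_j$ lie in $C$, so minimality gives $\|[y,u_j]\|_\phi\to0$. Writing elements as combinations of four unitaries by smooth functional calculus, we obtain
$$\|[y,z_j]\|_\phi\to0\quad\text{for all bounded local }(z_j)\text{ with }\|\delta(z_j)\|\to0.\tag{†}$$
We claim that $y$ is central.

Suppose that $\beta\neq0$. A centralizing sequence $(x_j)$ satisfies $\|\sigma_t(x_j)-x_j\|_\phi\to0$ for each $t$ [**AH**: 4.1, 4.36]. Approximate the $x_j$ by local elements using Kaplansky's theorem, and average these over slowly increasing time intervals. This gives $(z_j)$ as in (†) with $z_j-x_j\to0$ strongly. Thus $y$ is in the bicentralizer of $M$.

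The same holds in almost every fiber $(M_\xi,\phi_\xi)$ of the central decomposition. Indeed, let $d_j(\xi)$ be the supremum of $\|[y_\xi,x]\|_{\phi_\xi}$, over those $x$ in a fixed countable dense subset of the unit ball of $\mathcal B$ for which $\|x\phi_\xi-\phi_\xi x\|<1/j$. Gluing nearly optimal choices gives a centralizing sequence in $M$, so $d_j$ decreases to zero almost everywhere.

Each fiber has the type III$_1$ Araki–Woods factor $\pi_{\chi_\beta}(\mathcal D)''$ as a tensor factor, and so is of type III$_1$. The claim follows from the bicentralizer theorem.

Suppose now that $\beta=0$. By (†), $y$ commutes with all finite gap-preserving permutations of spins, so it lies in $M_0=\pi_\phi(B)''$. Apply 3.2 to a single unitary $x\in B$, with $\lambda_0=0$. As $\Lambda$ increases to $\mathbb Z$,
$$2\|[y,Y]\|_\phi^2=\sum_{k\in\Lambda}\|[y,x_k]\|_\phi^2\ \longrightarrow\ \int\|[\sigma_{-s/\eta}(y),x]\|_\phi^2\,d\rho(s).$$
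By (†), the integral tends to zero with $\eta$, uniformly in $x$. Averaging over the unitary group of $B$ in the Hilbert space $L^2(\rho;L^2(M_0))$, we see that $s\mapsto\sigma_{-s/\eta}(y)$ is within $o(1)$ of a center-valued function. But the distance from $\sigma_t(y)$ to the center does not depend on $t$. So it is zero, and the claim is proved.

Finally, let $z\ge0$ be central in $M$. Then $\phi(z\,\cdot\,)$ is a multiple of a KMS state, and $\phi(zu^*bu)=\phi(u^*zbu)$ tends to $\phi(zb)$ as $\|\delta(u)\|\to0$. Therefore $\phi(zy)=\phi(zb)\le0$, whence $y\le0$. □

## 7. Generic approach to equilibrium.

We can now prove our main result.

**7.1. Theorem.** *Let $\alpha$ be a flow on a separable unital exact $C^*$-algebra $B$, and suppose that every maximal ideal of $B$ is annihilated by a KMS state. Then $(\alpha\otimes\gamma)^P$ is thermalizing for generic $P\in B\otimes\mathcal D$. In particular, all of its invariant states are mixtures of KMS states.*

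*Proof.* We verify the hypothesis of 1.3 for local $P$ and $b$. Absorb their spins into $B$, and absorb $P$ into $\alpha$. By 1.1.ii, hypothesis 2.1 persists. Every KMS state of $\alpha$ extends to one of $\sigma$, so we are in the setting of Section 4.

By 4.2, $\mathcal K$ contains some $\omega\otimes\chi_n$. If $n$ is active, then $\max\Phi\le0$ by 5.3. If not, we may assume that $n=n_\beta$ for some $\beta\in[-\infty,\infty]$, since averaging over flips of the spins of gap zero replaces $n(0)$ by $1/2$. By 6.1, one of 5.3 and 6.2 then applies. In every case $\max\Phi\le0$, and 2.3 supplies the required $Q$. □

Every flow on a UHF algebra satisfies the hypothesis, because of the trace. So do the irreducible infinite systems of [**EL**].

**7.2. Corollary.** *Let $A$ be a countably infinite irreducible 0–1 matrix and let $N(x)>1$ be arbitrary. Then 7.1 applies to the dynamics $s_x\mapsto N(x)^{it}s_x$ on the unital algebras $\widetilde{\mathcal T}_A$ and $\widetilde{\mathcal O}_A$ of* [**EL**].

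*Proof.* Up to units, these are Toeplitz and Cuntz–Pimsner algebras over a commutative algebra [**EL**: Section 5], and hence are exact [**K**]. In a nonzero quotient, no finite sum of the projections $p_x=s_xs_x^*$ equals $1$. Otherwise some $s_x$ would vanish, and then all of them would, by irreducibility and the relation $s_x^*s_xs_y=A(x,y)s_y$. So the quotient has a state vanishing on every $p_x$. Its GNS vector is killed by every $s_x^*$, so it is a ground state by [**EL**: 1.5.ii]. □

**7.3. Corollary.** *Consider the spin-$\frac12$ Heisenberg model on $\mathbb Z^d$ with formal Hamiltonian*
$$\sum_{|x-y|=1}J_{xy}\,\mathbf S_x\cdot\mathbf S_y+\sum_xh_xS^3_x .$$
*Suppose that the coefficients are independent, that the $J_{xy}$ have a common bounded distribution with $0$ in its support, and that the $h_x$ are standard Gaussian. Almost surely, a generic bounded perturbation of its dynamics is thermalizing.*

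*Proof.* Enumerate the spins of $\mathcal D$, with gaps $\lambda_j$. Almost surely there are distinct sites $x_j$ with $\sum_j\big(|h_{x_j}-\lambda_j|+\sum_y|J_{x_jy}|\big)<\infty$. The dynamics is then a bounded perturbation of a flow of the form $\alpha\otimes\gamma$. □

## 8. Perturbed Hamiltonians on Fock space.

From now on no spins are adjoined.

**8.1. Standing Hypothesis.** The matrix $A$ is finite, irreducible, and not a permutation. The flow on $\mathcal O_A$ is given by $\sigma_t(s_x)=e^{itE(x)}s_x$, where $E(x)=\log N(x)>0$.

We extend $E$ additively to words, and call it *non-lattice* if the energies of the cycles of $A$ generate a dense subgroup of $\mathbb R$.

There is exactly one KMS state, at the inverse temperature $\beta>0$ for which $AN^{-\beta}$ has spectral radius $1$. This is [**EL**: 18.5] together with the Perron–Frobenius theorem; the Cuntz–Krieger relations exclude nonpositive and infinite inverse temperatures. By 1.1.ii and [**BR**: 5.4.5], each $\sigma^P$ then has a unique KMS state $\phi_P$.

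Fix self-adjoint polynomials $P$ and $b$ in the generators. For each letter $y$, let $\mathcal H_y$ have as orthonormal basis the words $\mu$, possibly empty, such that $\mu y$ is admissible. Substituting the left creation operators for the $s_x$ in $P$ and $b$ gives self-adjoint operators $\hat P$ and $\hat b$ on $\mathcal H_y$. Put
$$H_0\mu=E(\mu)\mu,\qquad H_y=H_0+\hat P.$$
Each $H_y$ has discrete spectrum, with at most exponentially many eigenvalues below a given level.

If $\nu z$ is admissible and begins with $y$, let $R_\nu:\mathcal H_y\to\mathcal H_z$ be the isometry $\mu\mapsto\mu\nu$. It commutes with $\hat P$ and $\hat b$ except on the finitely many *short* words, namely those whose length is at most the larger of the two degrees plus one. The $R_x$ identify $\mathcal H_y$ with $\mathbb C\oplus\bigoplus_{A(x,y)=1}\mathcal H_x$, and the operator
$$H_y'=0\oplus\bigoplus_{A(x,y)=1}\big(H_x+E(x)\big)$$
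differs from $H_y$ by a matrix supported on short words.

**8.2. Lemma.** *For all $C,M>0$ one has, uniformly in $K$,*
$$\big\|1(|H_0-K|\ge r)\,1(|H_y-K|\le C)\big\|=O(e^{-Mr}),$$
*and likewise for $H'_y$.*

*Proof.* Call this product $X_r$, and let $\hat P$ change energies by at most $d$. Then
$$(H_0-K)X_r=X_r(H_y-K)-1(|H_0-K|\ge r)\hat PX_{r-d}.$$
So $(r-C)\|X_r\|\le\|\hat P\|\,\|X_{r-d}\|$, and we iterate. The same argument applies to $H'_y$. □

We will use the Markov renewal theorem [**As**: VII.4] in the following form. Suppose that $E$ is non-lattice, that the continuous functions $Z_y$ vanish on a left half-line, and that
$$Z_y(K)=\sum_xA(x,y)Z_x(K-E(x))+O(1).\tag{‡}$$
Then $e^{-\beta K}Z_y(K)\to Lv_y$ for some constant $L$, where $v$ is a fixed positive solution of $v_y=\sum_xA(x,y)e^{-\beta E(x)}v_x$. If the error terms are nonnegative and not all zero, then $L>0$.

**8.3. Lemma.** *Suppose that $E$ is non-lattice. There is a real number $c$ with the following property. Let $I$ be a bounded interval of positive length and let $\Pi=1_{K+I}(H_y)$. Then, as $K\to\infty$,*

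(i) *$e^{-\beta K}\operatorname{Tr}\Pi$ has a positive finite limit, and*

(ii) *$\operatorname{Tr}\big(R_\nu^*(\hat b-c)\Pi\big)=o(e^{\beta K})$ for each $R_\nu:\mathcal H_y\to\mathcal H_y$, including the identity.*

*Proof.* Let $f\in C_c^\infty(\mathbb R)$. By Duhamel's formula, $f(H_y-K)-f(H'_y-K)$ is bounded in trace norm, uniformly in $K$. Take $a=1$, or let $a$ be $b$ plus a constant large enough to make $\hat a$ positive. Then $Z_y(K)=\operatorname{Tr}(\hat af(H_y-K))$ satisfies (‡).

The resulting constant $L_a(f)$ is a positive functional of $f$, which is multiplied by $e^{\beta s}$ when $f$ is translated by $s$. Hence $L_a(f)=c_a\int f(\lambda)e^{\beta\lambda}d\lambda$. If $P=0$, the error term for $a=1$ is $f(-K)$, so $c_1>0$. This persists for every $P$, since eigenvalues move by at most $\|\hat P\|$. Approximating $1_I$ from above and below proves (i), and proves (ii) for empty $\nu$ with a suitable $c$.

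For nonempty $\nu$, put $Z(K)=\operatorname{Tr}\big(R_\nu^*(\hat b-c)f(H_y-K)\big)$. Both $[R_\nu^*,\hat b]$ and $H_yR_\nu-R_\nu(H_y+E(\nu))$ have finite rank. Moving $R_\nu^*$ once around the trace gives $Z(K)=Z(K-E(\nu))+O(1)$, so $Z(K)=O(K)$. By (i) we may again pass from $f$ to $1_I$. □

## 9. Finite matrices.

We now carry the eigenvectors of the $H_y$ into $\mathcal O_A$. For $\xi\in\mathcal H_y$ with summable coordinates, put
$$s(\xi)=\sum_\mu\xi(\mu)s_\mu p_y .$$
For such vectors $\xi\in\mathcal H_y$ and $\zeta\in\mathcal H_z$, the Cuntz–Krieger relations give
$$s(\xi)^*s(\zeta)=\sum_\nu\langle\zeta,R_\nu\xi\rangle\,s_\nu p_z+\sum_{\nu\ne\emptyset}\langle R_\nu\zeta,\xi\rangle\,p_ys_\nu^*,\tag{$*$}$$
each sum being over those $\nu$ for which $R_\nu$ maps between the spaces concerned.

By counting eigenvalues we can let $K\to\infty$ through values at distance at least $e^{-c_0K}$ from the spectra of all the $H_y$, for a suitable constant $c_0$. Call a quantity *negligible* if it is $O(e^{-MK})$ for every $M$, and write $\approx$ for equality up to an error of negligible norm. A sum of exponentially many uniformly negligible terms is negligible.

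Let $W_y$ be the spectral subspace of $H_y$ for $[K-E(y),K)$. Let $(\xi_j)_{j\in J}$ be a union of orthonormal bases of the $W_y$, with $\xi_j\in W_{y(j)}$. By 8.2 we may put $S_j=s(\xi_j)$.

**9.1. Proposition.** *Uniformly in the choice of bases,*

(i) *$bS_j\approx s(\hat b\xi_j)$ and $\delta(S_j)+iPS_j\approx i\,s(H_{y(j)}\xi_j)$,*

(ii) *$S_j^*S_k\approx\delta_{jk}p_{y(j)}$, and*

(iii) *$\sum_jS_jS_j^*\approx1$.*

*Proof.* The identities in (i) are exact for words that are not short, and by 8.2 the short components of $\xi_j$ are negligible.

In (ii) we may assume that the $\xi_j$ are eigenvectors, with eigenvalues $\lambda_j$. For nonempty $\nu$, the vector $R_\nu\xi_j$ satisfies the eigenvalue equation for $\lambda_j+E(\nu)\ge K$ up to a negligible error, whereas $\lambda_k\le K-e^{-c_0K}$. So $\langle\xi_k,R_\nu\xi_j\rangle$ is negligible, uniformly in $\nu$. By 8.2 it is also $O(e^{-ME(\nu)})$ for every $M$. Now sum in ($*$).

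For (iii), define $\Theta_y(F)=\sum F(\mu,\nu)s_\mu p_ys_\nu^*$ for matrices $F$ on $\mathcal H_y$ with summable entries. The Cuntz–Krieger relations say that
$$\Theta_x(F)=\sum_yA(x,y)\Theta_y(R_xFR_x^*).$$
Put $e_y=1(H_y<K)$ and $e'_y=1(H'_y<K)$. Since $\Theta_y$ sends the projection onto the empty word to $p_y$,
$$\sum_jS_jS_j^*=\sum_y\Theta_y(e_y)-\sum_x\Theta_x\big(1(H_x<K-E(x))\big)=1+\sum_y\Theta_y(e_y-e_y').$$
The usual estimate for spectral projections separated by a gap gives
$$\|e_y-e'_y\|\le e^{c_0K}\Big(\|(H_y-H_y')(1-e'_y)\|+\|(1-e_y)(H_y-H'_y)\|\Big),$$
which is negligible by 8.2. Also by 8.2, the entries of $e_y$ and $e'_y$ involving a word of energy above $2K$ have negligible absolute sum. Hence $\Theta_y(e_y-e_y')\approx0$. □

**9.2. Theorem.** *Under 8.1 the following are equivalent:*

(i) *$E$ is non-lattice,*

(ii) *some $\sigma^P$ has a unique invariant state,*

(iii) *for generic $P$, and every $a\in\mathcal O_A$,*
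$$\lim_{T\to\infty}\ \sup_\psi\ \frac1T\int_0^T\big|\psi(\sigma^P_t(a))-\phi_P(a)\big|\,dt=0.$$

*Proof.* (i)⇒(iii): Condition (iii) says that $\sigma^P$ is generically thermalizing. We verify the hypothesis of 1.3 for polynomials $P$ and $b$, using random bases as in [**vN**], [**Z**] and [**CG**].

Divide each $[K-E(y),K)$ into a fixed number of equal intervals of length less than $\varepsilon$. By 8.3, the corresponding spectral subspaces have dimension comparable to $e^{\beta K}$. Let the $\xi_j$ be made up of independent Haar distributed orthonormal bases of these subspaces.

With $c$ as in 8.3, we obtain from 9.1 and ($*$) an expansion
$$b-c\approx\sum_w\sum_{j,k}c_{jkw}\,S_jwS_k^*.$$
Here $w$ runs over $1$ and the elements $s_\nu$, $s_\nu^*$. The nonzero coefficients are of the form $\langle(\hat b-c)\xi_k,R_\nu\xi_j\rangle$ or $\langle R_\nu(\hat b-c)\xi_k,\xi_j\rangle$.

Put $c_w=\max_{j,k}|c_{jkw}|$. By 8.2, $c_w=O(e^{-ME(\nu)})$ for every $M$, uniformly in $K$. For fixed $w$, each $c_{jkw}$ has mean zero if $j\ne k$, and mean $o(1)$ if $j=k$, by 8.3.ii. Concentration of measure on the unitary group and a union bound show that $c_w\to0$ in probability. We can therefore choose the bases so that $\sum_wc_w\to0$ as $K\to\infty$.

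Next choose $\lambda_j$ in the interval to which $\xi_j$ belongs, so that the differences $\lambda_j-\lambda_k$, for $j\neq k$, are separated by at least $e^{-c'K}$, with $c'$ constant. Independent uniform choices achieve this with positive probability. Set
$$Q=\sum_{y(j)=y(k)}\big\langle(\lambda_k-H_{y(k)})\xi_k,\xi_j\big\rangle\,S_jS_k^*.$$
Then $Q$ is self-adjoint. By 9.1, $\|Q\|\le2\varepsilon$ for large $K$, and $\delta(S_j)+i(P+Q)S_j\approx i\lambda_jS_j$.

Let $T=e^{c''K}$, with $c''$ a large constant. For every state $\psi$ and $0\le t\le T$ it follows that
$$\psi\big(\sigma_t^{P+Q}(b-c)\big)\approx\sum_we^{\pm itE(\nu)}\sum_{j,k}c_{jkw}\,e^{it(\lambda_j-\lambda_k)}\,\psi(S_jwS_k^*).$$
The numbers $\pi_j=\psi(S_jS_j^*)$ have sum at most $2$, and $|\psi(S_jwS_k^*)|^2\le\pi_j\pi_k$. So for each $w$, the terms with $j=k$ contribute at most $2c_w$. The remaining terms have separated frequencies, and the mean square of their sum over $[0,T]$ is at most
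$$4c_w^2+8c_w^2\,|J|^2e^{c'K}/T\le9c_w^2 .$$
Therefore $m(\sigma^{P+Q},\pm(b-c))\le5\sum_wc_w+o(1)$, which is less than $\varepsilon$ for large $K$.

Testing on the invariant state $\phi_{P+Q}$ gives $c<\phi_{P+Q}(b)+\varepsilon$. If $\phi_P(b)<0$ and $\varepsilon$ is small, then $\phi_{P+Q}(b)<0$ by 1.1.i. Hence $m(\sigma^{P+Q},b)<2\varepsilon$, as required.

(iii)⇒(ii) is clear.

(ii)⇒(i): Suppose that the energies of all cycles lie in $(2\pi/T)\mathbb Z$ for some $T>0$. By irreducibility there are unimodular numbers $z_x$ with $e^{iTE(x)}=z_x\bar z_y$ whenever $A(x,y)=1$. Thus $\sigma_T=\operatorname{Ad}u$, for the invariant unitary $u=\sum z_xp_x$.

Write $\sigma_t^P=\operatorname{Ad}\Gamma_t\circ\sigma_t$, where $\Gamma_{s+t}=\Gamma_s\sigma_s(\Gamma_t)$. Then $v=\Gamma_Tu$ implements $\sigma^P_T$, and
$$\sigma^P_t(v)=\Gamma_{T+t}\,u\,\Gamma_t^*=v.$$
If $\sigma^P$ had a unique invariant state, its fixed point algebra would be $\mathbb C$. Then $v$ would be a scalar, and $\sigma^P$ would be an ergodic action of the circle. An algebra carrying such an action is generated by one unitary, and $\mathcal O_A$ is not commutative. □
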